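\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
A unitary operator quantizes a map $\chi$ of the phase space to order $\theta$ if it acts on pseudodifferential symbols by composition with $\chi$, up to a remainder which gains $\theta$ derivatives. Unitary Fourier integral operators quantize canonical transformations to order $1$, and in general they lose $d|1/2-1/p|$ derivatives on $\Fur L^p(\R^d)$. We determine what remains of these two facts for $\theta<1$. Every homogeneous incompressible flow, Hamiltonian or not, can be quantized to order $1/3$, whereas any higher order forces $\chi$ to be canonical. Moreover, under a non-degeneracy condition, the least loss on $\Fur L^p$ among all the quantizations of order $\theta$ is exactly $\min\{2\theta,1\}\,d|1/2-1/p|$. The proofs rely on a decomposition of the phase space into boxes and on a trace identity.
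\end{abstract}

\title[A sharp converse to Egorov's theorem]{A sharp converse to Egorov's theorem and the loss of derivatives on $\Fur L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a unitary Fourier integral operator (FIO) $T$ of order zero on $\R^d$, for instance the propagator of a self-adjoint scalar hyperbolic equation of first order. It comes with a homogeneous canonical transformation $\chi$, and by Egorov's theorem \cite{egorov} the operator $T^*a(x,D)T$ agrees with $(a\circ\chi)(x,D)$ up to a term of one order less. This transport in phase space has a price on the spaces $\Fur L^p$ of distributions with Fourier transform in $L^p$. Cordero, Nicola and Rodino \cite{cnr} proved that $T$ locally loses at most $d|1/2-1/p|$ derivatives there, and that a non-linear change of variables can lose all of them. This is a quantitative form of the Beurling--Helson theorem \cite{bh}. Later work lowered the loss for degenerate phases \cite{nicola} and allowed complex ones \cite{cardona}.

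All these results start from an oscillatory integral. In this paper we retain only the transport property, and we ask two questions. Which maps of the phase space can a unitary operator follow? How many derivatives must it lose on $\Fur L^p$ in order to follow them?

Let $\chi:\Omega\to\Omega'$ be a smooth diffeomorphism between open subsets of $\R^{2d}$. For a unitary operator $U$ on $L^2(\R^d)$, $a\in C_0^\infty(\Omega')$ and $0<h\le1$, set
\begin{equation}\label{err}
\cE_h(U;a)=\|U^*a(x,hD)U-(a\circ\chi)(x,hD)\|_{L^2\to L^2}.
\end{equation}
We call $\chi$ \emph{homogeneous} if $\Omega=\Omega'=\R^d\times(\R^d\setminus\{0\})$ and $\chi$ commutes with the dilations in the dual variables. In this case we say that $U$ \emph{quantizes $\chi$ to order} $\theta>0$ if
\[
\cE_h(U;a)=O(h^\theta)\quad\text{as }h\to0,\qquad\forall a\in C_0^\infty(\Omega').
\]
This is the dyadic way of saying that the remainder in Egorov's theorem gains $\theta$ derivatives. For FIOs one has $\theta=1$.

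By a \emph{homogeneous flow} we mean the time-one map of a smooth time-dependent vector field $v$ on $\R^d\times(\R^d\setminus\{0\})$ which is invariant under these dilations and vanishes for $|x|$ large. The flow is \emph{incompressible} if $\dv v=0$. It is \emph{Hamiltonian} if $v$ is the Hamiltonian field of a function $H(t,x,\xi)$ which is positively homogeneous of degree $1$ in $\xi$ and vanishes for $|x|$ large. Our first result locates the point at which symplectic geometry enters.

\begin{theorem}\label{th1}
{\rm(i)} Every incompressible homogeneous flow is quantized to order $1/3$ by some unitary operator.

{\rm(ii)} If a homogeneous diffeomorphism is quantized to an order $\theta>1/3$, then it is a canonical transformation.
\end{theorem}

Incompressibility puts no restriction on the motion in the cosphere bundle. Indeed, any homogeneous field $w$ becomes divergence-free after subtracting the radial field $d^{-1}(\dv w)\,\xi\cdot\partial_\xi$. Thus (i) applies to every compactly supported isotopy of $\R^d\times S^{d-1}$, whether or not it respects the contact structure.

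The second result gives the exact loss of derivatives as a function of $\theta$.

\begin{theorem}\label{th2}
Let $1\le p\le\infty$, $0<\theta\le1$, and
\begin{equation}\label{mu}
\mu=\min\{2\theta,1\}\,d\left|\frac12-\frac1p\right|.
\end{equation}

{\rm(i)} Let $\chi$ be a homogeneous flow. Assume that it is Hamiltonian, or that it is incompressible and $\theta\le1/3$. Then $\chi$ is quantized to order $\theta$ by a unitary operator $U$, independent of $p$, such that for every $\psi\in C_0^\infty(\R^d)$
\begin{equation}\label{loss}
\|\psi U\psi f\|_{\Fur L^p}\lesssim\|f\|_{\Fur L^p_\mu},\qquad f\in\cS(\R^d).
\end{equation}

{\rm(ii)} Let $\chi:(y,\eta)\mapsto(x,\xi)$ be a homogeneous diffeomorphism such that $\det(\partial\xi/\partial y)\ne0$ at some point. If $U$ quantizes $\chi$ to order $\theta$, then \eqref{loss} fails for some $\psi$ when $\mu$ is replaced by any smaller number.
\end{theorem}

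As an example, let $\chi$ be induced by a change of variables which near some point has the form $(\varphi(y_1),\dots,\varphi(y_d))$, with $\varphi''\neq0$ there. This is the example used for sharpness in \cite{cnr}, and it satisfies the condition in (ii). Theorem \ref{th2} shows that the loss found in \cite{cnr} is not caused by the oscillatory integral: every unitary operator which follows $\chi$ to order $1/2$ suffers it. Below order $1/2$ the loss decreases linearly, and it can be made as small as we please. The operators which achieve this are not FIOs. We do not determine the least loss when $\det(\partial\xi/\partial y)$ vanishes identically.

Theorem \ref{th1} also has a semiclassical form, in which the operator may depend on $h$ and no homogeneity is required.

\begin{theorem}\label{th3}
{\rm(i)} Let $\chi$ be a volume-preserving diffeomorphism of $\R^{2d}$ which is the identity outside a compact set. There are unitary operators $U_h$ such that $\cE_h(U_h;a)=O(h^{1/3})$ for every $a\in C_0^\infty(\R^{2d})$.

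{\rm(ii)} Let $\chi:\Omega\to\Omega'$ be any diffeomorphism and let $U_h$ be unitary. If $\cE_h(U_h;a)=o(1)$ for every $a\in C_0^\infty(\Omega')$, then $\chi$ preserves the volume. If $\cE_h(U_h;a)=o(h^{1/3})$ for every such $a$, then $\chi$ is canonical.
\end{theorem}

The closest earlier results concern the two ends of the scale. Duistermaat and Singer \cite{ds} showed, on compact manifolds and under a topological assumption, that the order-preserving isomorphisms of the pseudodifferential algebra are conjugations by FIOs; see \cite{zelditch} for related questions on Toeplitz algebras. In \eqref{err}, a direct comparison of commutators shows that $\chi$ is canonical if the error is $o(h)$. At the other end, the theory of Brown, Douglas and Fillmore \cite{bdf} implies that a homeomorphism of a compact cosphere bundle which is isotopic to the identity is implemented by a unitary operator modulo compact operators, with no rate. To our knowledge, neither the threshold $1/3$ nor the formula \eqref{mu} for $\theta<1/2$ has appeared before. Theorem \ref{th3} also shows that the Eliashberg--Gromov theorem on $C^0$ limits of canonical transformations (see \cite{hz}) has no analogue for unitary operators unless a rate is imposed.

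Let us describe how the proofs go. In the spirit of \cite{fefferman}, we cut the phase space into cubes of side $\delta$. Each of them holds $M^d$ states, where $M=\delta^2/h$. If these states formed a well localized orthonormal basis, we could permute them according to $\chi$, as in Lax's approximation of measure-preserving maps \cite{lax}. The Balian--Low phenomenon \cite{grochenig} stands in the way. However, a variant of the Zak transform confines the obstruction to a fraction $O(1/M)$ of the states. This is an explicit version of the splitting of a Bloch bundle into a trivial part and a part of low rank; compare \cite{cmm}.

The obstructed states are moved along the flow in $1/\delta$ steps of length $\delta$, all performed at the same time. The device is a quantitative form of the telescoping argument behind homotopy invariance in $K$-homology \cite{hr}. Each step borrows a fraction $O(1/M)$ of the localized states. There are enough of them when $M\delta$ is large, that is, when $\delta^3\gtrsim h$. For Hamiltonian flows a cheaper argument reaches $\delta^2\asymp h$. In both cases each frequency interacts with a set of frequencies of measure $O(\delta^{-2d})$, which gives \eqref{loss}.

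For the converse we use the form $\tr(A[B,C])$, which is familiar from \cite{hh}. After normalization it has size $h$, and an error of size $\epsilon$ in \eqref{err} changes it by $O(h\epsilon+\epsilon^3)$ only. The exponent $1/3$ thus arises much as in the proof of energy conservation for the Euler equations in \cite{cet}.

Section \ref{s2} collects notation and standard facts. Section \ref{s3} contains the decomposition into boxes. In Section \ref{s4} we construct the operators on one dyadic block and prove Theorem \ref{th3}(i). In Section \ref{s5} we sum the blocks and obtain Theorem \ref{th2}(i), which contains Theorem \ref{th1}(i). Section \ref{s6} proves part (ii) of the three theorems.

\medskip
\textbf{Notation.} We set $\hat f(\zeta)=\int f(x)e^{-2\pi ix\zeta}dx$ and $D=(2\pi i)^{-1}\nabla$. The frequency variable is $\zeta$, and $\xi=h\zeta$. The operator norm on a Hilbert space is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $d$, $p$, the flow and the cut-off functions, but never on $h,\delta,M$. A constant $C_a$ may also depend on the symbol $a$, and stays bounded when $a$ varies in a bounded subset of $C_0^\infty$.

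\section{Function spaces and preliminaries}\label{s2}

\subsection{$\Fur L^p$ and modulation spaces}
We put $\|f\|_{\Fur L^p_s}=\|\langle\zeta\rangle^s\hat f\|_{L^p}$. For $1\le p\le2$ we also use the modulation space norm
\[
\|f\|_{M^{2,p}_s}=\Big(\sum_{n\in\Z^d}\langle n\rangle^{sp}\|\hat f\|_{L^2(Q_n)}^p\Big)^{1/p},\qquad Q_n=n+[0,1)^d .
\]
If $\psi\in C_0^\infty(\R^d)$, then $\|\hat\psi*\hat f\|_{L^2(Q_n)}\le\sum_mc_{n-m}\|\hat f\|_{L^p(Q_m)}$, with a rapidly decreasing sequence $c$. Hence
\begin{equation}\label{loc}
\|\psi f\|_{M^{2,p}_s}\lesssim\|f\|_{\Fur L^p_s}.
\end{equation}

\subsection{Symbolic calculus}
Let $\Op_h(a)f(x)=\int e^{2\pi ix\zeta}a(x,h\zeta)\hat f(\zeta)\,d\zeta$, that is, $\Op_h(a)=a(x,hD)$. For $a,b$ in a bounded subset of $\cS(\R^{2d})$ we have (see \cite{zworski})
\begin{gather}
\Op_h(a)\Op_h(b)=\Op_h\Big(ab+\frac h{2\pi i}\partial_\xi a\cdot\partial_xb+h^2r_h\Big),\label{comp}\\
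\|\Op_h(a)\|\lesssim1,\qquad\|\Op_h(a)\|_1\lesssim h^{-d},\qquad\tr\Op_h(a)=h^{-d}\int a,\label{trace}
\end{gather}
with $r_h$ bounded in $\cS(\R^{2d})$. We need Egorov's theorem in the following localized form. Here $\pi$ is the projection $(x,\xi)\mapsto\xi$.

\begin{lemma}\label{egorov}
Let $\kappa$ be the time-one map of a smooth Hamiltonian $H_t$ supported in a compact set $K\subset\R^{2d}$, and let $\Sigma$ be an open neighbourhood of $\pi K$. There are unitary operators $V_h$ such that
\[
\|V_h^*\Op_h(a)V_h-\Op_h(a\circ\kappa)\|\le C_ah,\qquad a\in C_0^\infty(\R^{2d}),
\]
and $V_hf=f$ whenever $\hat f=0$ on $h^{-1}\Sigma$.
\end{lemma}

\begin{proof}
Take a real $\beta\in C_0^\infty(\Sigma)$ equal to $1$ near $\pi K$. Let $V_h$ be the time-one propagator of $hD_t+\beta(hD)H_t^w(x,hD)\beta(hD)$, where $w$ denotes Weyl quantization. The generator has symbol $H_t+O(h^\infty)$, so \cite[Theorem 11.1]{zworski} gives the estimate. It annihilates $f$ if $\hat f=0$ on $h^{-1}\Sigma$.
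\end{proof}

\subsection{Functions of several operators}
Let $Z=(Z_1,\dots,Z_{2d})$ be a tuple of self-adjoint operators, not necessarily commuting. For $a\in C_0^\infty(\R^{2d})$ define
\[
a(Z)=\int\hat a(k)\,e^{2\pi ik_1Z_1}\cdots e^{2\pi ik_{2d}Z_{2d}}\,dk .
\]
For $Z=(x,hD)$ this is $\Op_h(a)$, and for a commuting tuple it is the usual functional calculus. By Duhamel's formula,
\begin{equation}\label{duh}
\|a(Z)\|\le\|a\|_{\Fur L^1},\qquad
\|a(Z)-a(Z')\|\lesssim\max_i\|Z_i-Z_i'\|\int|k||\hat a(k)|\,dk ,
\end{equation}
whenever the differences $Z_i-Z_i'$ are bounded.

\section{Preliminary results on phase space boxes}\label{s3}

Fix $0<\delta\le1$ and let $\cK=L^2([0,1]^d;\ell^2(\Z^d))$, with variables $(s,n)$. All the Hilbert spaces in this section and the next are finite direct sums of copies of $\cK$. A unitary operator between two such sums is \emph{sparse} if its block matrix has at most $C$ non-zero blocks in each row and in each column. It is \emph{local} if it changes the index $n$ by at most $C$. The constant $C$ must not depend on $\delta$ or on the number of copies.

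For an integer $q\ge1$ we identify $L^2(\R^d)$ with the sum of $q^d$ copies of $\cK$ by means of the unitary map
\begin{equation}\label{zak}
F_j(s,n)=\delta^{-d/2}\hat f\Big(\frac{s+j+qn}\delta\Big),\qquad j\in\{0,\dots,q-1\}^d .
\end{equation}
The $j$-th copy consists of the functions with spectrum in
\begin{equation}\label{blocks}
\Delta_j=\delta^{-1}\big(j+q\Z^d+[0,1)^d\big).
\end{equation}
On this space we consider the tuple $Z^{(q)}=(x,q^{-1}\delta^2D)$.

\subsection{Splitting off the localized states}
For tuples $Z,Z'$ we write $Z\sim Z'$ if there is a sparse local unitary operator $W$ with $\|WZ_iW^*-Z_i'\|\lesssim\delta$ for all $i$. The direct sum of $m$ copies of $Z$ is denoted by $mZ$.

Let first $d=1$. Given a unitary operator $\Gamma$ on $\mathbb C^q\otimes\ell^2(\Z)$, let $Z_\Gamma$ be the pair formed by the self-adjoint operator $\frac{i\delta}{2\pi}\partial_s$, with the boundary condition $F(1)=\Gamma F(0)$, and by multiplication by $\delta n$. Let $S$ be the shift on $\ell^2(\Z)$, $(Sc)(n)=c(n+1)$.

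In dimension $d$, for $e\in\{-1,0,1\}^d$, let $L^e$ be the tuple on $\cK$ whose entries of index $i$ and $d+i$ form the pair $Z_{S^{e_i}}$ in the variables $(s_i,n_i)$. We put $|e|=\sum|e_i|$. The tuple $L^0$ commutes, and its joint spectrum is $\delta\Z^{2d}$, with multiplicity one. It represents the perfectly localized states. The remaining ones will be represented by
\[
R(q)=\bigoplus_{e\in\{0,1\}^d,\ e\ne0}(q-1)^{d-|e|}L^e\qquad(0^0=1).
\]
This sum has $q^d-(q-1)^d\le dq^{d-1}$ terms.

\begin{lemma}\label{split}
With constants depending only on $d$:

{\rm(a)} $Z^{(q)}\sim(q-1)^dL^0\oplus R(q)$ for every $q\ge1$;

{\rm(b)} for every $e\in\{0,1\}^d$ there is a tuple $\bar L^e$ such that $L^e\oplus\bar L^e\sim2^dL^0$.
\end{lemma}

\begin{proof}
Let $d=1$. Suppose that $G(s)$ is a smooth path of sparse local unitary operators on $\mathbb C^q\otimes\ell^2(\Z)$, with $G(0)=I$ and $\|G'(s)\|+\|[n,G(s)]\|\lesssim1$. Multiplication by $G(s)$ turns the boundary condition $\Gamma$ into $G(1)\Gamma$, and it changes both operators by $O(\delta)$. Thus
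\begin{equation}\label{gauge}
Z_\Gamma\sim Z_{G(1)\Gamma}.
\end{equation}

Under \eqref{zak}, the operator $q^{-1}\delta^2D$ becomes $\delta n+\delta(s+j)/q=\delta n+O(\delta)$. The operator $x$ becomes $\frac{i\delta}{2\pi}\partial_s$, with the boundary conditions $F_j(1)=F_{j+1}(0)$ for $j<q-1$ and $F_{q-1}(1)=SF_0(0)$. Hence $Z^{(q)}\sim Z_\Gamma$, where $\Gamma=P\diag(S,1,\dots,1)$ and $P$ is a cyclic permutation matrix.

A rotation of $\Z/q\Z$ is the product of two reflections. So $P^{-1}=P_1P_2$, with permutation matrices satisfying $P_i^2=I$. The paths
\[
P_i(s)=\tfrac12(I+P_i)+\tfrac12e^{i\pi s}(I-P_i)
\]
are unitary, join $I$ to $P_i$, and have at most two non-zero entries in each row and column. By \eqref{gauge} with $G=P_1(s)P_2(s)$ we get $Z^{(q)}\sim L^1\oplus(q-1)L^0$.

Next let $O_s$ be the rotation of $\mathbb C^2$ by the angle $\pi s/2$, and put
\[
G(s)=\diag(S^{-1},1)\,O_s\diag(S,1)\,O_s^{-1}.
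\]
Then $G(0)=I$ and $G(1)=\diag(S^{-1},S)$, so \eqref{gauge} gives $L^1\oplus L^{-1}\sim2L^0$.

For general $d$ we take tensor products of these unitary operators. The first relation gives (a). The second one shows that the sum of the $L^{e'}$ with $|e_i'|=e_i$ for all $i$ is equivalent to $2^{|e|}L^0$. We take as $\bar L^e$ the sum of those with $e'\ne e$ and of $2^d-2^{|e|}$ copies of $L^0$.
\end{proof}

\subsection{The action of a flow}
Let $\kappa_t$, $0\le t\le1$, be the flow of a smooth time-dependent divergence-free field supported in a compact set $K\subset\R^{2d}$. For a tuple $Z$, let $\kappa_{t*}Z$ denote the map
\[
a\longmapsto(a\circ\kappa_t)(Z).
\]
We identify $Z$ with $\kappa_{0*}Z$. If $\rho,\rho'$ are direct sums of such maps, we write $\rho\approx\rho'$ when there is a sparse unitary operator $W$ such that
\[
\|W\rho(a)W^*-\rho'(a)\|\le C_a\delta,\qquad\forall a\in C_0^\infty(\R^{2d}).
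\]
This relation is symmetric, and it can be chained a bounded number of times. Since the norm of a direct sum is the maximum of the norms, it passes to direct sums of \emph{any} length with the same constants. Reordering the summands is a relation of this kind, and we shall write it as an equality.

\begin{lemma}\label{moves}
Uniformly in $t,t'\in[0,1]$:

{\rm(a)} if $Z\sim Z'$, then $\kappa_{t*}Z\approx\kappa_{t*}Z'$, with the same $W$;

{\rm(b)} if $|t-t'|\le\delta$, then $\kappa_{t*}Z\approx\kappa_{t'*}Z$ for every $Z$, with $W=I$;

{\rm(c)} $\kappa_{t*}L^0\approx L^0$, with a $W$ which is the identity on the functions supported where ${\rm dist}(\delta n,\pi K)>\sqrt d\,\delta$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{duh}, because
\begin{equation}\label{iso}
\int|k|\,|\widehat{a\circ\kappa_t}(k)|\,dk\le C_a,\qquad
\|a\circ\kappa_t-a\circ\kappa_{t'}\|_{\Fur L^1}\le C_a|t-t'| .
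\end{equation}
Part (c) is the argument of \cite{lax}. Consider the cubes $q_\nu=\delta(\nu+[0,1)^{2d})$, $\nu\in\Z^{2d}$. Those which do not meet $K$ are fixed by $\kappa_t$. On the finite set of the other indices, the matrix $\delta^{-2d}|\kappa_t(q_\nu)\cap q_{\nu'}|$ is doubly stochastic. By Birkhoff's theorem there is a permutation $\sigma$ of this set such that $\kappa_t(q_\nu)$ meets $q_{\sigma(\nu)}$ for every $\nu$. The maps $\kappa_t$ are uniformly Lipschitz, so $|\kappa_t(\delta\nu)-\delta\sigma(\nu)|\lesssim\delta$. In the joint eigenbasis of $L^0$, the operator $(a\circ\kappa_t)(L^0)$ is diagonal with entries $a(\kappa_t(\delta\nu))$. We let $W$ permute this basis according to $\sigma$.
\end{proof}

\section{A single dyadic block}\label{s4}

\begin{proposition}\label{block}
Let $\kappa_t$ and $K$ be as above, let $\kappa=\kappa_1$, and let $\Sigma$ be an open neighbourhood of $\pi K$. There are $C_0\ge1$ and $\delta_0>0$ with the following property. Let $\delta\le\delta_0$, $M\in\N$ and $h=\delta^2/M$. Assume that
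\begin{itemize}
\item[(A)] $\delta^3\ge C_0h$, or
\item[(B)] the flow is generated by a Hamiltonian supported in $K$, and $M\ge C_0$.
\end{itemize}
Then there is a unitary operator $V$ on $L^2(\R^d)$ such that:
\begin{itemize}
\item[(a)] $\|V^*\Op_h(a)V-\Op_h(a\circ\kappa)\|\le C_a\delta$ for all $a\in C_0^\infty(\R^{2d})$;
\item[(b)] $V$ is sparse with respect to the partition \eqref{blocks} with $q=M$;
\item[(c)] $Vf=f$ whenever $\hat f=0$ on $h^{-1}\Sigma$.
\end{itemize}
\end{proposition}

Let us say that a tuple $E$ \emph{is moved at cost} $m$ if
\[
E\oplus mL^0\approx\kappa_*E\oplus mL^0 .
\]
The cost can always be increased, and costs add under direct sums. The main step is to show that
\begin{equation}\label{goal}
R=R(M)\ \text{is moved at cost}\ (M-1)^d .
\end{equation}

\subsection{Incompressible flows}
Assume (A). Let $N=\lceil1/\delta\rceil$ and $t_k=k/N$. Fix $e\in\{0,1\}^d$ and put $E_k=\kappa_{t_k*}L^e$ and $\bar E_k=\kappa_{t_k*}\bar L^e$. By Lemma \ref{split}(b) and Lemma \ref{moves},
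\[
E_k\oplus\bar E_k\approx\kappa_{t_k*}(2^dL^0)\approx2^dL^0,\qquad E_{k-1}\approx E_k ,
\]
uniformly in $k$. Therefore
\begin{align*}
E_0\oplus2^dNL^0&\approx E_0\oplus\bigoplus_{k=1}^N(E_k\oplus\bar E_k)
=E_N\oplus\bigoplus_{k=1}^N(E_{k-1}\oplus\bar E_k)\\
&\approx E_N\oplus\bigoplus_{k=1}^N(E_k\oplus\bar E_k)\approx E_N\oplus2^dNL^0 .
\end{align*}
The number of steps in this chain does not depend on $N$. Hence $L^e$ is moved at cost $2^dN$, and $R$ is moved at cost
\[
2^dN\,dM^{d-1}\lesssim\frac{M^d}{M\delta}=M^d\,\frac h{\delta^3}.
\]
Condition (A) implies $M\ge C_0$. For $C_0$ large the cost is therefore at most $(M/2)^d\le(M-1)^d$, and \eqref{goal} follows.

\subsection{Hamiltonian flows}
Assume (B). For $q=1,\dots,d$, Lemma \ref{egorov} with the parameter $\delta^2/q$ gives $Z^{(q)}\approx\kappa_*Z^{(q)}$. Sparseness is automatic here, since there are at most $d^d$ blocks. By Lemma \ref{split}(a) and Lemma \ref{moves}(a),(c), it follows that $R(q)$ is moved at cost $(q-1)^d$.

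The multiplicities in $R(q)$ are polynomials in $q$ of degree at most $d-1$. By Lagrange's formula, their values at $M$ are obtained from those at $q=1,\dots,d$ with the coefficients
\[
c_q=\prod_{\substack{1\le r\le d\\ r\ne q}}\frac{M-r}{q-r}=(-1)^{d-q}\binom{M-1}{q-1}\binom{M-q-1}{d-q}.
\]
These are integers, and $|c_q|\le M^{d-1}$. Thus
\[
R\oplus A=B,\qquad A=\bigoplus_{c_q<0}|c_q|R(q),\quad B=\bigoplus_{c_q>0}c_qR(q).
\]
Both $A$ and $B$ are moved at a cost $m_1\lesssim M^{d-1}$. By Lemma \ref{split}(b) there is a tuple $\bar A$ with $A\oplus\bar A\sim m_2L^0$ and $m_2\lesssim M^{d-1}$. Then
\begin{align*}
R\oplus(m_1+m_2)L^0&\approx B\oplus\bar A\oplus m_1L^0\approx\kappa_*B\oplus\bar A\oplus m_1L^0\\
&=\kappa_*R\oplus\kappa_*A\oplus\bar A\oplus m_1L^0\\
&\approx\kappa_*R\oplus A\oplus\bar A\oplus m_1L^0\approx\kappa_*R\oplus(m_1+m_2)L^0 .
\end{align*}
For $C_0$ large we have $m_1+m_2\le(M-1)^d$, and \eqref{goal} follows again.

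\subsection{End of the proof of Proposition \ref{block}}
By Lemma \ref{split}(a), \eqref{goal} and Lemma \ref{moves},
\begin{align*}
Z^{(M)}&\approx(M-1)^dL^0\oplus R\approx(M-1)^dL^0\oplus\kappa_*R\\
&\approx\kappa_*\big((M-1)^dL^0\oplus R\big)\approx\kappa_*Z^{(M)} .
\end{align*}
Since $Z^{(M)}=(x,hD)$, we have found a sparse unitary operator $W$ with
\[
\|W\Op_h(a)W^*-\Op_h(a\circ\kappa)\|\le C_a\delta .
\]

It remains to secure (c). Let $\Sigma_1$ be an open neighbourhood of $\pi K$ with compact closure in $\Sigma$. The operator $W$ is a product of a bounded number of factors of two kinds. Those of the first kind come from Lemma \ref{split} and from reorderings. They are local and do not depend on the flow. Those of the second kind come from Lemma \ref{moves}(c) and from Lemma \ref{egorov}, which we apply with a still smaller neighbourhood of $\pi K$. For $\delta$ small they are the identity on the functions supported where $\delta n\notin\Sigma_1$.

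Let $W_0$ be the same product with the factors of the second kind omitted. This is the operator which the construction gives for the zero vector field. So $W_0$ is sparse and $\|W_0\Op_h(a)W_0^*-\Op_h(a)\|\le C_a\delta$. Hence $V=W^*W_0$ satisfies (a) and (b).

If $\hat f=0$ on $h^{-1}\Sigma$, then in the representation \eqref{zak} the function $f$ is supported where $\delta n$ is within $O(\delta)$ of the complement of $\Sigma$. This remains true after a bounded number of local factors. For $\delta_0$ small, the factors of the second kind therefore act trivially, and $Wf=W_0f$. This is (c). \qed

\subsection{Proof of Theorem \ref{th3}(i)}
If $\chi$ is the time-one map of a compactly supported divergence-free field, we apply case (A) with $M=\lceil C_0h^{-1/3}\rceil$ and $\delta=(Mh)^{1/2}\asymp h^{1/3}$.

In case (A) we used only that the maps $\kappa_t$ preserve the volume, are uniformly Lipschitz, are the identity outside a fixed compact set, and satisfy \eqref{iso}. For a general $\chi$ we take Alexander's isotopy, $\kappa_t(z)=t\chi(z/t)$ with $\kappa_0={\rm id}$. Only \eqref{iso} needs proof. We have
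\[
a\circ\kappa_t(z)-a(z)=t\,b_t(z/t),\qquad b_t(w)=\frac{a(t\chi(w))-a(tw)}t ,
\]
and $b_t(w)$ is smooth in $(t,w)\in[0,1]\times\R^{2d}$, with compact support. The quantity $\int|k||\hat b(k)|\,dk$ is invariant under $b\mapsto t\,b(\cdot/t)$, which gives the first bound. Moreover
\[
\partial_t(a\circ\kappa_t)(z)=(b_t+t\partial_tb_t-w\cdot\nabla b_t)\big|_{w=z/t},
\]
and the $\Fur L^1$ norm is invariant under dilations. This gives the second bound. \qed

\section{Summing the dyadic blocks}\label{s5}

In this section we prove Theorem \ref{th2}(i).

\subsection{Factorization of the flow}
Let $\varphi_j(\xi)=\varphi(2^{-j}\xi)$, $j\in\Z$, be a smooth partition of unity on $\R^d\setminus\{0\}$, with $\varphi$ supported where $1/2\le|\xi|\le2$. Let $Y=\xi\cdot\partial_\xi$, so that $\dv Y=d$ and $[Y,v]=0$. In the incompressible case put
\[
v_j=\varphi_jv+\frac1d\big((Y\varphi_j)v-(v\varphi_j)Y\big).
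\]
Then $\sum_jv_j=v$, and
\[
\dv v_j=v\varphi_j+\frac1d\big([v,Y]\varphi_j-d\,v\varphi_j\big)=0 .
\]
In the Hamiltonian case let $v_j$ be the Hamiltonian field of $\varphi_jH$. For $r=0,1,2$, let $v^r$ be the sum of the $v_j$ with $j\equiv r$ modulo $3$.

The flow of $v$ factors as $\chi^0_t\circ\chi^1_t\circ\chi^2_t$, where the three factors are the flows of
\[
v^0,\qquad(\chi^0_t)^*v^1,\qquad(\chi_t^0\circ\chi_t^1)^*v^2 .
\]
These fields are divergence-free, respectively Hamiltonian, and invariant under $\xi\mapsto8\xi$. On a short time interval the $r$-th field is supported in the shells $2^{j-6/5}\le|\xi|\le2^{j+6/5}$, $j\equiv r$, which are pairwise disjoint. In the Hamiltonian case so is its Hamiltonian.

We cut $[0,1]$ into short intervals and conclude that $\chi$ is a composition of finitely many \emph{layers}. A layer is a map
\[
\prod_{j\equiv r}\kappa^{(j)},
\]
where $\kappa$ is as in Proposition \ref{block}, with $K\subset\{2^{-6/5}\le|\xi|\le2^{6/5}\}$, and $\kappa^{(j)}$ is the conjugate of $\kappa$ by the dilation $\xi\mapsto2^j\xi$. We take $\Sigma=\{2^{-7/5}<|\xi|<2^{7/5}\}$. The sets $2^j\Sigma$, $j\equiv r$, are still disjoint.

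\subsection{Definition of $U$}
Let $\theta'=\min\{\theta,1/2\}$, and let $C_0$ be admissible for all the layers. Let $\delta_j$ be the power of $2$ such that
\[
C_02^{-j\theta'}\le\delta_j<2C_02^{-j\theta'},
\]
and put $M_j=2^j\delta_j^2$. For $j\ge0$ this is a power of $2$ and $M_j\ge C_0$. If $\theta\le1/3$, we also have $\delta_j^3\ge C_02^{-j}$.

Fix a layer and a large $j_0$. For $j\ge j_0$, $j\equiv r$, define $V_j$ as follows. If $\theta\le1/2$, it is the operator given by Proposition \ref{block} with $h=2^{-j}$, $\delta=\delta_j$ and $M=M_j$. If $\theta>1/2$, it is the operator given by Lemma \ref{egorov} with $h=2^{-j}$. In the latter case $M_j$ is bounded, so $V_j$ is trivially sparse. In both cases the error in Egorov's formula is at most $C_a2^{-j\theta}$.

The operators $V_j$ act on disjoint frequency shells, so their product $U'$ is a well defined unitary operator. Let $a\in C_0^\infty(\R^d\times(\R^d\setminus\{0\}))$, and let $h$ be a small power of $8$. Up to $O(h^\infty)$, the operator $\Op_h(a)$ is localized on both sides at frequencies $|\zeta|\asymp1/h$. Hence, in $U'^*\Op_h(a)U'$ we may discard all the $V_j$ except the boundedly many with $2^jh\asymp1$. For each of these
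\[
\Op_h(a)=\Op_{2^{-j}}\big(a(x,2^jh\xi)\big),
\]
and the last symbol stays in a bounded subset of $C_0^\infty$. We apply the estimates for these $V_j$ one after the other, and use that the layer commutes with $\xi\mapsto8\xi$. The result is $\cE_h(U';a)\le C_ah^\theta$, where the error is taken with respect to the layer.

Let $U$ be the product of the operators $U'$, in the order of the layers. Then $\cE_h(U;a)\le C_ah^\theta$ with respect to $\chi$, when $h$ is a small power of $8$. Since $\chi$ is homogeneous, a bounded dilation of $a$ removes the restriction on $h$. Thus $U$ quantizes $\chi$ to order $\theta$.

\subsection{Boundedness on $\Fur L^p$}
Let $1\le p\le2$. For $k$ large, let $\{\Delta_i\}$ be the partition \eqref{blocks} with $\delta=\delta_k$ and $q=M_k$, and set
\[
\|f\|_{[k]}=\Big(\sum_i\|\hat f\|^p_{L^2(\Delta_i)}\Big)^{1/p}.
\]
We use three properties of this norm.

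First, $V_k$ is uniformly bounded for $\|\cdot\|_{[k]}$, because it is sparse and its blocks have norm at most $1$.

Second, $\|\cdot\|_{[j]}\asymp\|\cdot\|_{[k]}$ when $|j-k|$ is bounded. Indeed, each $\Delta_i$ is a periodic array of cubes, with side $1/\delta_k$ and period $2^k\delta_k$. These numbers are powers of $2$ and change by bounded factors, so each set of one partition meets boundedly many sets of the other.

Third, the part of $\Delta_i$ where $|\zeta|\lesssim2^k$ lies in $O(\delta_k^{-d})$ cubes, and so it has measure $O(\delta_k^{-2d})$.

Write $f=\sum_{k\ge0}f_k$, where $\hat f_k$ is the restriction of $\hat f$ to $2^k\le\langle\zeta\rangle<2^{k+1}$. There are finitely many layers. So $Uf_k$ has spectrum where $\langle\zeta\rangle\asymp2^k$, and only boundedly many operators $V_j$, with $|j-k|$ bounded, take part in it. By H\"older's inequality and the three properties,
\[
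\|Uf_k\|_{\Fur L^p}\lesssim\delta_k^{-2d(\frac1p-\frac12)}\|Uf_k\|_{[k]}\lesssim2^{k\mu}\|f_k\|_{[k]}\lesssim2^{k\mu}\|f_k\|_{M^{2,p}_0}.
\]
In the last step we used that $p\le2$ and that the $\Delta_i$ are unions of unit cubes. For bounded $k$ the resulting estimate follows from unitarity.

The spectra of the functions $Uf_k$ have bounded overlap. Summing over $k$ and using \eqref{loc}, we obtain
\[
\|U\psi f\|_{\Fur L^p_s}\lesssim\|\psi f\|_{M^{2,p}_{s+\mu}}\lesssim\|f\|_{\Fur L^p_{s+\mu}},\qquad s\in\R .
\]
Multiplication by $\psi$ is bounded on $\Fur L^p_s$, so \eqref{loss} holds for $p\le2$. The same argument applies to $U^*$. With $s=-\mu$, it gives \eqref{loss} for $2<p\le\infty$ by duality. \qed

\section{Sharpness of the results}\label{s6}

In this section $\chi:\Omega\to\Omega'$ is an arbitrary smooth diffeomorphism.

\subsection{Sharpness of the order $1/3$}
The next result contains Theorem \ref{th3}(ii), and hence Theorem \ref{th1}(ii). We write $\{b,c\}=\partial_\xi b\cdot\partial_xc-\partial_xb\cdot\partial_\xi c$.

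\begin{proposition}\label{rigid}
Let $a,b,c,g\in C_0^\infty(\Omega')$, with $g=1$ on the supports of $a,b,c$. Let $U$ be unitary, and let $\epsilon$ be the largest of the errors $\cE_h(U;\cdot)$ for these four symbols. Then, with constants independent of $U$ and $h$,
\begin{gather}
\Big|\int a-\int a\circ\chi\Big|\lesssim\epsilon+h,\label{vol}\\
\Big|\int a\{b,c\}-\int(a\circ\chi)\{b\circ\chi,c\circ\chi\}\Big|\lesssim\epsilon+h+\frac{\epsilon^3}h .\label{symp}
\end{gather}
\end{proposition}

\begin{proof}
Put $A_0=\Op_h(a\circ\chi)$, $A_1=U^*\Op_h(a)U$ and $\dot A=A_1-A_0$. We use the same notation for $b,c,g$. Note that $\epsilon\lesssim1$. By \eqref{comp} and \eqref{trace}, $\|G_iA_i-A_i\|_1\lesssim h^{1-d}$ for $i=0,1$. Since $G_1A_1-G_0A_0=\dot GA_1+G_0\dot A$, we get
\begin{equation}\label{s1norm}
\|\dot A\|_1\lesssim h^{-d}(\epsilon+h),
\end{equation}
and likewise for $\dot B$ and $\dot C$. Taking the trace of $\dot A$ gives \eqref{vol}.

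The trilinear form $\tau(A,B,C)=\tr(A[B,C])$ is invariant under cyclic permutations. Let $A_t=A_0+t\dot A$, define $B_t,C_t$ in the same way, and consider the cubic polynomial $P(t)=\tau(A_t,B_t,C_t)$. We have
\[
P'(t)=\tr(\dot A[B_t,C_t])+\tr(\dot B[C_t,A_t])+\tr(\dot C[A_t,B_t]).
\]
At $t=0$ and at $t=1$ these commutators have norm $O(h)$, by \eqref{comp}. Hence \eqref{s1norm} gives
\[
|P'(0)|+|P'(1)|\lesssim h^{1-d}(\epsilon+h),\qquad
|P'''|=6|\tau(\dot A,\dot B,\dot C)|\lesssim h^{-d}\epsilon^2(\epsilon+h).
\]
Every cubic polynomial satisfies
\[
P(1)-P(0)=\tfrac12\big(P'(0)+P'(1)\big)-\tfrac1{12}P''' ,
\]
so no information on the terms quadratic in the error is needed. Finally, by \eqref{comp} and \eqref{trace},
\[
2\pi i\,h^{d-1}P(1)=\int a\{b,c\}+O(h),
\]
and the same formula holds for $P(0)$, with the symbols composed with $\chi$. This proves \eqref{symp}.
\end{proof}

If $\epsilon=o(1)$ for all choices of the symbols, \eqref{vol} shows that $\chi$ preserves the volume. If $\epsilon=o(h^{1/3})$, the left-hand side of \eqref{symp} vanishes as well. Changing variables in the first integral, and using that $a$ is arbitrary, we find $\{b,c\}\circ\chi=\{b\circ\chi,c\circ\chi\}$ for all $b,c$. Thus $\chi$ is canonical.

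\subsection{Sharpness of the loss of derivatives}
Write $\chi(y,\eta)=(x(y,\eta),\xi(y,\eta))$.

\begin{proposition}\label{lower}
Assume that $\det(\partial\xi/\partial y)\ne0$ at $z_0=(y_0,\eta_0)$. Let $\psi,\phi\in C_0^\infty(\R^d)$ be real, with $\psi(x)\phi(\xi)=1$ near $z_0$ and near $\chi(z_0)$, and put $\Pi=\psi(x)\phi(hD)$. Let $\delta=h^\theta$ with $0<\theta\le1/2$. If $U=U_h$ is unitary and $\cE_h(U;a)=O(\delta)$ for all $a\in C_0^\infty(\Omega')$, then for $h$ small
\[
\|\Pi^*U\Pi\|_{\Fur L^p\to\Fur L^p}\gtrsim\delta^{-2d|\frac12-\frac1p|},\qquad1\le p\le\infty .
\]
\end{proposition}

This implies Theorem \ref{th2}(ii). Indeed, we may replace $\theta$ by $\min\{\theta,1/2\}$ and take $\phi$ supported away from the origin. Then \eqref{loss}, with $s$ in place of $\mu$, bounds the left-hand side by $Ch^{-s}$.

\begin{proof}
The operator $U^*$ satisfies the same hypothesis with respect to $\chi^{-1}$. The condition on the determinant says that $d\chi$ maps the subspace $\{\eta=0\}$ to a subspace transversal to it, so it also holds for $\chi^{-1}$. By duality we may therefore assume $1\le p\le2$. Below, $O(\cdot)$ refers to the operator norm on $L^2$.

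\emph{Step 1: the image of a plane wave.} Choose a small ball $B$ centred at $y_0$, so that $\Xi(y)=\xi(y,\eta_0)$ is a diffeomorphism near $\bar B$. Then $x(y,\eta_0)=X(\Xi(y))$ on $B$, for a smooth real map $X$. We extend $\Xi$ and $X$ to compactly supported maps. We also require $\psi\otimes\phi=1$ near $\bar B\times\{\eta_0\}$ and near its image under $\chi$.

Take $g,g_1\in C_0^\infty(B)$ with $\|g\|_{L^2}=1$ and $g_1g=g$, and $\beta\in C_0^\infty(\R^d)$ with $\beta(0)=1$. Put
\[
f=e^{2\pi i\eta_0y/h}g,\qquad J=g_1(y)\,\beta\Big(\frac{hD-\eta_0}\delta\Big),\qquad W=\Pi^*U\Pi J,\qquad u=Wf .
\]
Since $\|Jf\|_{\Fur L^p}\lesssim1$, it suffices to prove that $\|u\|_{\Fur L^p}\gtrsim\delta^{-d(2/p-1)}$.

We have $(hD-\eta_0)J=O(\delta)$. By Taylor's formula, it follows that
\[
\Op_h(b)J=b(y,\eta_0)J+O(\delta),\qquad b\in C_0^\infty(\R^{2d}).
\]
In particular $\Pi J=J+O(\delta)$. The hypothesis on $U$ now gives
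\begin{equation}\label{int0}
\Op_h(a)UJ=U\,a(\chi(y,\eta_0))\,J+O(\delta),\qquad a\in C_0^\infty(\Omega').
\end{equation}
Let $a_0\in C_0^\infty(\Omega')$ be equal to $1$ on $\chi(\bar B\times\{\eta_0\})$ and supported where $\psi\otimes\phi=1$. By \eqref{int0}, $UJ=\Op_h(a_0)UJ+O(\delta)$.

Let $a$ be one of the symbols $1$, $\xi_i$, $x_i-X_i(\xi)$. Then $a(x,hD)\Pi^*$ is uniformly bounded, and $a(x,hD)\Pi^*\Op_h(a_0)=\Op_h(aa_0)+O(h)$. Applying \eqref{int0} to $aa_0$, we find
\[
a(x,hD)W=U\,a(\chi(y,\eta_0))\,J+O(\delta).
\]
Moreover $[\Xi_i,J]=O(h/\delta)=O(\delta)$, and $Jf-f\to0$ in $L^2$. The three choices of $a$ therefore give
\begin{gather}
\|u\|_{L^2}\to1,\qquad hD_iW-W\Xi_i=O(\delta),\label{int1}\\
\|(x_i-X_i(hD))u\|_{L^2}\lesssim\delta .\notag
\end{gather}
On the Fourier side $x_i$ is $\frac i{2\pi}\partial_{\zeta_i}$, and $X_i$ is real. By the diamagnetic inequality, the function $w=|\hat u|$ satisfies
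\begin{equation}\label{grad}
\|\nabla w\|_{L^2}\lesssim\delta .
\end{equation}

\emph{Step 2: $u$ does not concentrate in few boxes.} Let $\epsilon=\lambda\delta$, where $\lambda\ge1$ will be a large constant. The implicit constants in this step do not depend on $\lambda$. We claim that if $|\partial^\alpha F|\le C_\alpha\epsilon^{-|\alpha|}$ for all $\alpha$, then
\begin{equation}\label{oplip}
\|F(hD)W-WF(\Xi)\|\lesssim1/\lambda .
\end{equation}
This is a standard operator Lipschitz estimate (cf.\ \cite{ap}), and we include the proof.

The operator $W$ is Hilbert--Schmidt. Regard it as a kernel $W(\xi,y)$, with the frequency $\xi=h\zeta$ as output variable, and put $\omega=(\xi-\Xi(y))/\epsilon$. By \eqref{int1}, the kernels $\omega_iW$ define operators of norm $O(1/\lambda)$. Multiplying a kernel by $\int e^{2\pi ik\omega}m(k,y)\,dk$ increases the operator norm at most by the factor $\int\sup_y|m(k,y)|\,dk$.

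With $\beta$ as above,
\[
1-\beta(\omega)=-2\pi i\sum_j\omega_j\int\!\!\int_0^1k_j\hat\beta(k)e^{2\pi i\sigma k\omega}\,d\sigma\,dk .
\]
So $(1-\beta(\omega))W$ has norm $O(1/\lambda)$, and this remains true after multiplication by $F(\xi)$ or by $F(\Xi(y))$. On the other hand, by Taylor's formula,
\[
\beta(\omega)\big(F(\xi)-F(\Xi(y))\big)=\sum_j\omega_jF_j(\omega,y),
\]
where the functions $F_j(\cdot,y)$ are bounded in $C_0^\infty$, uniformly in $y$. These two facts prove \eqref{oplip}.

Now let $E\subset\R^d$ be such that $hE$ is covered by $N$ balls of radius $\sqrt d\,\epsilon$. There is a function $F$ as above which equals $1$ on $hE$ and is supported in a set of measure $O(N\epsilon^d)$. Since $\Xi$ is a diffeomorphism on $B$, we have $\|F(\Xi)f\|_{L^2}\lesssim(N\epsilon^d)^{1/2}$. By \eqref{oplip},
\begin{equation}\label{spread}
\|w\|_{L^2(E)}\lesssim1/\lambda+(N\epsilon^d)^{1/2}.
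\end{equation}

\emph{Step 3: conclusion.} Divide the frequency space into cubes of side $1/\epsilon$, and let $\bar w$ be the function obtained by averaging $w$ on each of them. By \eqref{grad} and Poincar\'e's inequality, $\|w-\bar w\|_{L^2}\lesssim1/\lambda$.

Let $t=\lambda\epsilon^d$ and $E=\{\bar w>t\}$. By Chebyshev's inequality, $E$ consists of $N\lesssim t^{-2}\epsilon^d=\lambda^{-2}\epsilon^{-d}$ cubes. After dilation by $h$ they have side $h/\epsilon\le\epsilon$. So \eqref{spread} applies, and it gives $\|\bar w\|_{L^2(E)}\lesssim1/\lambda$.

We fix $\lambda$ large. Then $\int_{\bar w\le t}\bar w^2\ge1/2$ for $h$ small, and by Jensen's inequality
\[
\|u\|_{\Fur L^p}^p\ge\int\bar w^p\ge t^{p-2}\int_{\bar w\le t}\bar w^2\gtrsim\delta^{-d(2-p)} .
\]
This is the required estimate.
\end{proof}

\end{document}
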